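\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{question}[theorem]{\bf Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\iocr}{\operatorname{iocr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FF}{\mathbb{F}}

\title[Anisotropy and crossing numbers in surfaces]
{Characteristic 2 anisotropy and the crossing numbers of complete bipartite graphs in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $\Sigma$ is a closed surface, orientable or not, of Euler genus $h$.
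We prove that the crossing number of $K_{4,n}$ in $\Sigma$ is equal to
$q(2n-(h+2)(q+1))$, where $q=\lfloor n/(h+2)\rfloor$. Using differential operators
in characteristic $2$, we show that the value is the same when one counts only the
pairs of independent edges that cross an odd number of times.
The result follows from a lower bound valid for all graphs $K_{m,n}$ in all surfaces.
As an application, we improve the asymptotic lower bounds for the crossing numbers of
complete graphs in the projective plane, the torus and the Klein bottle, and we
determine the toroidal crossing number of $K_{m,n}$ asymptotically up to a factor $9/8$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about Tur\'an's brickyard problem in a closed surface $\Sigma$: what is
the smallest number $\Cr_\Sigma(K_{m,n})$ of crossings in a drawing of the complete
bipartite graph $K_{m,n}$ in $\Sigma$? For the sphere, the answer conjectured by
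Zarankiewicz was recently proved by OpenAI \cite{O2}, together with the Harary--Hill
conjecture for complete graphs \cite{O1}.

Much less is known for the other surfaces, see the survey \cite{CHN}. Richter and
\v{S}ir\'a\v{n} \cite{RS} computed $\Cr_\Sigma(K_{3,n})$ for all $\Sigma$ and $n$ in 1996.
The next case, $K_{4,n}$, was solved by Ho for the projective plane \cite{H1} and for the
torus \cite{H2}. As far as we know, it has remained open for a general surface.

We settle this problem in Theorem~\ref{thm!k4n}. The theorem also computes the
independent odd crossing number $\iocr_\Sigma(K_{4,n})$, which counts only the pairs of
independent edges that cross an odd number of times, and shows that the two numbers are equal.
Such an equality is not automatic. By a result of Fulek and Kyn\v{c}l \cite{FK}, there
exist a graph and a surface for which the second number is zero and the first is not.

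The lower bound is a special case of Theorem~\ref{thm!main}. It states that, if $\Sigma$
has Euler genus $h$, then
\[
  \Cr_\Sigma(K_{m,n}) \;\geq\; cd\Big( (m-1-c)(n-1-d) - \frac{h}{2}(c+1)(d+1) \Big)
\]
for all $1\leq c\leq m-2$ and $1\leq d\leq n-2$. For $c=d=1$ this is the bound that
Kainen \cite{Ka} derived from Euler's formula. For $h=0$ and the middle values of $c$ and
$d$ it is the theorem of \cite{O2}.

In Theorem~\ref{thm!asymptotic} we optimise $c$ and $d$ for large graphs. The following
table lists the resulting asymptotic coefficients of $\binom{N}{4}$ for $K_N$, and of
$\binom{m}{2}\binom{n}{2}$ for $K_{m,n}$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & classical lower bound & Theorem~\ref{thm!asymptotic} & upper bound\\ \hline
$K_N$, projective plane & $41/273\approx 0.150$ & $0.2705\ldots$ & $3/\pi^2\approx 0.304$\\
$K_N$, torus & $23/210\approx 0.110$ & $2/9$ & $59/216\approx 0.273$\\
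$K_N$, Klein bottle & $1/14\approx 0.071$ & $2/9$ & $59/216\approx 0.273$\\
$K_{m,n}$, torus & $1/15\approx 0.067$ & $4/27$ & $1/6\approx 0.167$
\end{tabular}
\end{center}

\noindent
The outer columns are due to Guy, Jenkyns and Schaer \cite{GJS}, Guy and Jenkyns \cite{GJ},
Koman \cite{Ko1,Ko2} and Elkies \cite{El}. A counting argument based on \cite{H1,H2,RS}
raises the four classical lower bounds to $1/6$, $1/8$, $1/12$ and $1/12$, and we know of
no better ones. Our bounds do not meet the upper bounds, so the true values of these
constants remain open. For surfaces of large genus, bounds of a better order in the genus
are given in \cite{HMP}.

We now describe the proof. Its outline comes from the planar proof of \cite{O1}, which is
explained in \cite{Ba,Sa}. There, polynomials are turned into cycles of the graph and are
evaluated at the crossings. The image of the evaluation is totally isotropic, and the
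evaluation is shown to be injective by a local argument at the vertices, followed by division
by the equation of a diagonal.

In a surface with homology both properties fail, because two cycles can have nonzero
intersection number. To restore them we add to the target of the evaluation a space
$\mathcal{H}$ of dimension $hcd(c+1)(d+1)$. The two facts that we need about
$\mathcal{H}$ are Proposition~\ref{prop!isotropic}, which uses a nondegenerate bilinear form
on it, and Proposition~\ref{prop!division}, which says that it is compatible with the
division. Because the form is nondegenerate we lose only half of $\dim\mathcal{H}$, and
this is what makes the bound sharp for $K_{4,n}$.

We work over a field of rational functions of characteristic $2$. This allows us to treat
the orientable and the nonorientable surfaces together. It also allows us to use the
anisotropy method of Papadakis and Petrotou \cite{PP}, in which a quadratic expression is shown
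to be nonzero by differentiating it with respect to the generic parameters until a single
square is left. We use the method for the local argument when adjacent edges may cross, so
that the rotation at a vertex is replaced by an arbitrary tournament. The relevant identities are
Propositions~\ref{prop!firstorder} and~\ref{prop!secondorder}. The relation between
anisotropy and the parity of crossings was developed by Adiprasito and Hakavuori \cite{AH},
who obtain from it, among other results, a crossing inequality for maps of complexes into
manifolds. Proposition~\ref{prop!firstorder} is an identity of the same kind, for a
complex of dimension $0$.

\section{Notation} \label{sec!notation}

Assume $\Sigma$ is a closed connected surface. Its Euler genus is
$h=\dim H_1(\Sigma;\FF_2)=2-\chi(\Sigma)$. The intersection form on $H_1(\Sigma;\FF_2)$ is
nondegenerate, and we denote it by a dot.

In a drawing of a graph $G$ in $\Sigma$ the vertices are distinct points, and the edges are
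simple piecewise linear arcs that contain no vertex in their interior. Two edges have finitely
many common points, each of which is a common endpoint or a transverse crossing, and no three
edges cross at one point. Two edges are called independent if they have no common endpoint.
We denote by $\Cr_\Sigma(G)$ the smallest number of crossings in a drawing of $G$. We denote by
$\iocr_\Sigma(G)$ the smallest number of unordered pairs of independent edges that cross an odd
number of times in a drawing of $G$. Clearly $\iocr_\Sigma(G)\leq \Cr_\Sigma(G)$.

\begin{remark} \label{rem!gooddrawings}
In a drawing with $\Cr_\Sigma(G)$ crossings, two edges with a common endpoint do not cross.
This is standard. If they did, we could exchange their parts between the endpoint and a
crossing, separate the two arcs at that point and delete any loops created.
This would lower the number of crossings.
\end{remark}

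\subsection{The generic weights}

Assume $m,n\geq 3$. We denote the vertices of $K_{m,n}$ by $a_1,\dots,a_m$ and $b_1,\dots,b_n$,
and the edge joining $a_i$ and $b_k$ by $(i,k)$. We denote by $K$ the field of rational functions
\[
   K=\FF_2(s_1,\dots,s_m,t_1,\dots,t_n).
\]
For $1\leq i\leq m$, $1\leq k\leq n$ and $e=(i,k)$, we set
\[
   v_i=\prod_{j\neq i}(s_i+s_j)^{-1},\qquad
   w_k=\prod_{l\neq k}(t_k+t_l)^{-1},\qquad
   \omega_e=v_iw_k .
\]

We denote by $P(a)$ the space of polynomials over $K$ in one variable of degree less than $a$.
We denote by $P(a,b)=P(a)\otimes P(b)$ the space of polynomials in two variables, of degree less than
$a$ in the first and less than $b$ in the second. An element $\Phi$ of
$P(a,b)\otimes P(a',b')$ is written as a polynomial $\Phi(x,y;x',y')$. For two edges
$e=(i,k)$ and $f=(j,l)$, we set $\Phi(e;f)=\Phi(s_i,t_k;s_j,t_l)$.

\begin{remark} \label{rem!lagrange}
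By Lagrange interpolation, if $\varphi\in P(m)$ then $\sum_i v_i\varphi(s_i)$ is the
coefficient of $\varphi$ in degree $m-1$. Hence $\sum_i v_i\varphi(s_i)=0$ for all
$\varphi\in P(m-1)$. Similarly, $\sum_k w_k\varphi(t_k)=0$ for all $\varphi\in P(n-1)$.
\end{remark}

\section{Statement of the main theorems} \label{sec!statement}

Assume $\Sigma$ is a closed connected surface of Euler genus $h$. The following theorem
is proved in Section~\ref{sec!k4n}.

\begin{theorem} \label{thm!k4n}
Assume $n\geq 1$ and set $q=\lfloor n/(h+2)\rfloor$. Then
\[
   \Cr_\Sigma(K_{4,n})=\iocr_\Sigma(K_{4,n})=q\big(2n-(h+2)(q+1)\big).
\]
\end{theorem}

It rests on the following general inequality, which is proved in
Subsection~\ref{subs!proofofmain}.

\begin{theorem} \label{thm!main}
Assume $m,n,c,d$ are integers with $1\leq c\leq m-2$ and $1\leq d\leq n-2$.

i) We have
\begin{equation} \label{eqn!main}
  \Cr_\Sigma(K_{m,n}) \;\geq\; cd\Big( (m-1-c)(n-1-d) - \frac{h}{2}(c+1)(d+1) \Big).
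\end{equation}

ii) If $c=1$ or $c=\lfloor (m-1)/2\rfloor$, then the same lower bound holds for
$\iocr_\Sigma(K_{m,n})$.
\end{theorem}

In Sections~\ref{sec!intersection} to~\ref{sec!lowerbound} we fix $m,n,c,d$ as in
Theorem~\ref{thm!main}, and we set
\[
    c'=m-1-c,\qquad d'=n-1-d .
\]

\section{The intersection form of a drawing} \label{sec!intersection}

We fix a drawing of $K_{m,n}$ in $\Sigma$. For distinct edges $e,f$, we denote by
$\nu(e,f)\in\FF_2$ the parity of the number of their crossings.

We choose small disjoint discs around the vertices, such that each disc meets the drawing
in a union of radii. For each vertex $p$, we go once around its disc, in either direction,
and denote by $<_p$ the order in which we meet the edges at $p$.

\begin{proposition} \label{prop!pushoff}
There exist elements $I(e,f)\in\FF_2$, one for each ordered pair of edges, with the
following properties.

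i) If $e$ and $f$ are independent, then $I(e,f)=\nu(e,f)$.

ii) If $e$ and $f$ have the common endpoint $p$ and $e<_pf$, then
$I(e,f)=\nu(e,f)+1$ and $I(f,e)=\nu(e,f)$.

iii) If $z,z'$ are $1$-cycles of $K_{m,n}$ with coefficients in $K$, and $[z],[z']$ are their
classes in $H_1(\Sigma;K)$, then
\[
    \sum_{e,f} I(e,f)\,z_e z'_f=[z]\cdot[z'] .
\]
\end{proposition}

\begin{proof}
We draw a second copy of the graph close to the first. The copy of a vertex $p$ is placed in
the disc of $p$, in the sector between the last and the first radius. The copy $\tilde f$ of
an edge $f$ at $p$ turns around $p$ in the chosen direction, crosses once each radius $e$
with $e<_pf$, and leaves the disc just before $f$. Outside the discs, $\tilde f$ runs in a thin
band along $f$, and crosses $f$ once if it has to change side. We define $I(e,f)$ to be the
parity of the number of crossings of $e$ with $\tilde f$. Properties i) and ii) hold by
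construction.

Assume $z,z'$ have coefficients in $\FF_2$. The copy of $z'$ is homologous to $z'$ and
transverse to $z$. The sum in iii) counts modulo $2$ its intersections with $z$, so it is
equal to $[z]\cdot[z']$. Every cycle over $K$ is a $K$-linear combination of cycles over $\FF_2$,
hence iii) follows.
\end{proof}

Assume $\varphi\in P(m-1,n-1)$. By Remark~\ref{rem!lagrange}, the chain with coefficient
$v_iw_k\varphi(s_i,t_k)$ on the edge $(i,k)$ is a cycle. We denote its class by
\[
     \eta(\varphi)\in H_1(\Sigma;K).
\]
We define a linear form $\beta$ on $P(m-1,n-1)\otimes P(m-1,n-1)$ by
$\beta(\varphi\otimes\psi)=\eta(\varphi)\cdot\eta(\psi)$. Part iii) of
Proposition~\ref{prop!pushoff} gives the following corollary.

\begin{corollary} \label{cor!identity}
For all $\Phi\in P(m-1,n-1)\otimes P(m-1,n-1)$, we have
\[
    \sum_{e,f} I(e,f)\,\omega_e\omega_f\,\Phi(e;f)=\beta(\Phi).
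\]
\end{corollary}

The contribution of a vertex $b_k$ to this sum is described by a tournament.

\begin{definition} \label{dfn!nondegenerate}
A tournament is an $m\times m$ matrix $J$ over $\FF_2$ such that $J_{ii}=0$ for all $i$ and
$J_{ij}+J_{ji}=1$ for all $i\neq j$. It is called transitive if, for some linear order on the
indices, $J_{ij}=1$ exactly when $i$ precedes $j$. For $g\in K[x,x']$, we set
\[
     L_J(g)=\sum_{i,j}J_{ij}\,v_iv_j\,g(s_i,s_j).
\]
We denote by $\mathcal{N}(J)$ the space of all $u\in P(c,c')$ such that
\[
     L_J\big((x+x')\,u\,g\big)=0\quad\text{for all } g\in P(c',c).
\]
We call $J$ $c$-nondegenerate if $\mathcal{N}(J)=0$.
\end{definition}

\begin{remark} \label{rem!localtournaments}
For $1\leq k\leq n$, we set $J^k_{ii}=0$, and $J^k_{ij}=I((i,k),(j,k))$ for $i\neq j$.
By Part ii) of Proposition~\ref{prop!pushoff}, $J^k$ is a tournament. It is transitive if no
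two edges at $b_k$ cross.
\end{remark}

\section{Using differential operators to establish nondegeneracy} \label{sec!operators}

In this section $J$ is an arbitrary tournament. Since $K$ has characteristic $2$, every
derivation $D$ of $K$ satisfies $D(a^2b)=a^2D(b)$ for all $a,b\in K$.

\subsection{Case $c=1$}

The next proposition and the first statement of its corollary hold for all values of $c$.

\begin{proposition} \label{prop!firstorder}
Assume $u\in P(c,c')$ and $1\leq i\leq m$. Then
\[
   \frac{\partial}{\partial s_i}\,L_J\big((x+x')\,u(x,x')\,u(x',x)\big)
   =\big(v_i\,u(s_i,s_i)\big)^2 .
\]
\end{proposition}

\begin{proof}
We set $g=u(x,x')u(x',x)$. It is symmetric, and has degree at most $c+c'-2=m-3$ in each
variable. Since $J_{jl}+J_{lj}=1$ for $j\neq l$, we have
\[
  L_J\big((x+x')g\big)=\sum_{j<l}v_jv_l(s_j+s_l)\,g(s_j,s_l)
     =\sum_{j}s_jv_j\sum_{l\neq j}v_l\,g(s_j,s_l).
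\]
By Remark~\ref{rem!lagrange}, the inner sum is equal to $v_jg(s_j,s_j)$. Hence
\[
  L_J\big((x+x')g\big)=\sum_j s_j\big(v_j\,u(s_j,s_j)\big)^2 ,
\]
and we differentiate.
\end{proof}

\begin{corollary} \label{cor!divisible}
Every element of $\mathcal{N}(J)$ is divisible by $x+x'$. In particular, every tournament is
$1$-nondegenerate.
\end{corollary}

\begin{proof}
Assume $u\in\mathcal{N}(J)$. Since $u(x',x)\in P(c',c)$, Proposition~\ref{prop!firstorder}
gives $u(s_i,s_i)=0$ for all $i$. The polynomial $u(x,x)$ has degree at most $m-3$, so it is zero.
Therefore $x+x'$ divides $u$. If $c=1$, then $u$ does not involve $x$, and hence $u=0$.
\end{proof}

\subsection{Case $c=\lfloor (m-1)/2\rfloor$}

We define $\epsilon_0,\dots,\epsilon_m\in K$ by
\[
   \Pi(z)=\prod_{i=1}^m(z+s_i)=\sum_{r=0}^m\epsilon_rz^r .
\]
The $m$ polynomials $\partial\Pi/\partial s_i=\Pi(z)/(z+s_i)$ form a basis of $P(m)$.
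Hence the matrix $(\partial\epsilon_r/\partial s_i)$, with $0\leq r<m$ and $1\leq i\leq m$, is
invertible. Consequently, there exist derivations $D_0,\dots,D_{m-1}$ of $K$ such that
$D_r(\epsilon_r)=1$, and $D_r(\epsilon_{r'})=0$ for all $r'\neq r$.

\begin{proposition} \label{prop!secondorder}
Assume $u\in K[x,x']$, and $a,b$ are nonnegative integers with $2a<m$ and $2b+1<m$. Then
\[
    D_{2a}D_{2b+1}\,L_J(xu^2)=\big(L_J(x^a(x')^b\,u)\big)^2 .
\]
\end{proposition}

\begin{proof}
We have $v_i^{-1}=\Pi'(s_i)=\sum_{r}\epsilon_{2r+1}s_i^{2r}$. Since $\Pi(s_i)=0$, we also have
$s_iv_i^{-1}=\sum_{p}\epsilon_{2p}s_i^{2p}$. Multiplying by $v_i^2$, we get
\[
   v_i=\sum_{r}\epsilon_{2r+1}(v_is_i^{r})^2,\qquad
   s_iv_i=\sum_{p}\epsilon_{2p}(v_is_i^{p})^2 .
\]
We substitute in $L_J(xu^2)=\sum_{i,j}J_{ij}(s_iv_i)v_j\,u(s_i,s_j)^2$. Since
$J_{ij}=J_{ij}^2$ and squaring is additive, we get
\[
   L_J(xu^2)=\sum_{p,r}\epsilon_{2p}\,\epsilon_{2r+1}\big(L_J(x^p(x')^r\,u)\big)^2 .
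\]
The operator $D_{2a}D_{2b+1}$ sends $\epsilon_{2p}\epsilon_{2r+1}$ to $1$ if $(p,r)=(a,b)$, and
to $0$ otherwise.
\end{proof}

\begin{corollary} \label{cor!middle}
Assume $c=\lfloor (m-1)/2\rfloor$. Then every tournament is $c$-nondegenerate.
\end{corollary}

\begin{proof}
We have $c\leq c'\leq c+1$. Assume $u$ is a nonzero element of $\mathcal{N}(J)$ of smallest
total degree. By Corollary~\ref{cor!divisible}, $u=(x+x')u_1$ with $u_1\in P(c-1,c'-1)$.
Since $xu_1\in P(c,c'-1)\subset P(c',c)$, we have
\[
    L_J(xu^2)=L_J\big((x+x')\,u\cdot xu_1\big)=0 .
\]
If $0\leq a<c'$ and $0\leq b<c$, then $2a<m$ and $2b+1<m$. Therefore
Proposition~\ref{prop!secondorder} gives $L_J(ug)=0$ for all $g\in P(c',c)$. Since
$ug=(x+x')u_1g$, this says that $u_1\in\mathcal{N}(J)$, which contradicts the choice of $u$.
\end{proof}

\section{Nondegeneracy of the transitive tournaments} \label{sec!transitive}

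For transitive tournaments we need no differential operators, and all values of $c$ are allowed.

\begin{proposition} \label{prop!transitive}
Every transitive tournament $J$ is $c$-nondegenerate.
\end{proposition}

\begin{proof}
After renumbering the indices, we can assume that $J_{ij}=1$ exactly when $i<j$.
Assume $u\in\mathcal{N}(J)$.

We give $K^m$ the nondegenerate bilinear form $\sum_i v_i\xi_i\xi'_i$, and the space
$K^m\otimes K^m$ of $m\times m$ matrices the product form. We denote by $C_a\subset K^m$ the
space of the vectors $(\varphi(s_i))_i$ with $\varphi\in P(a)$. By Remark~\ref{rem!lagrange} and a
dimension count, $C_a^{\perp}=C_{m-a}$ for $0\leq a\leq m$.

Assume $g\in P(c'+1,c+1)$ vanishes at all points $(s_i,s_i)$. Then $g(x,x)=0$, because its degree
is at most $m-1$. Hence $g\in(x+x')P(c',c)$. It follows that the matrix $(J_{ij}u(s_i,s_j))$ is
orthogonal to all matrices with zero diagonal in $C_{c'+1}\otimes C_{c+1}$. Therefore it is the
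sum of a diagonal matrix and an element of
\[
   (C_{c'+1}\otimes C_{c+1})^{\perp}=C_c\otimes K^m+K^m\otimes C_{c'} .
\]
In other words, there exist $X_1,\dots,X_m\in P(c)$ and $Y_1,\dots,Y_m\in P(c')$ such that
\begin{equation} \label{eqn!XY}
    J_{ij}\,u(s_i,s_j)=X_j(s_i)+Y_i(s_j)\quad\text{for all } i\neq j .
\end{equation}
We extend the indices to all integers by the rules
\[
   s_{i+m}=s_i,\qquad X_{j+m}(x)=X_j(x)+u(x,s_j),\qquad Y_{i+m}(x')=Y_i(x')+u(s_i,x').
\]
We claim that
\begin{equation} \label{eqn!band}
    X_j(s_i)=Y_i(s_j)\quad\text{whenever } 0<i-j<m .
\end{equation}
Adding $m$ to both indices adds $u(s_i,s_j)$ to both sides, so we can assume that
$1\leq j\leq m$. If $i\leq m$, the claim is Equation~(\ref{eqn!XY}) for the pair $(i,j)$, where
$J_{ij}=0$. If $i>m$, it is Equation~(\ref{eqn!XY}) for the pair $(i-m,j)$, where $J_{i-m,j}=1$.

For an integer $a$, we define $R_a,S_a\in P(c,c')$ by the interpolation conditions
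\[
   R_a(x,s_j)=X_j(x)\ \text{ for } a<j\leq a+c',\qquad
   S_a(s_i,x')=Y_i(x')\ \text{ for } a<i\leq a+c .
\]
Assume $b=a+c'$ or $b=a+c'+1$. If $b<i\leq b+c$ and $a<j\leq a+c'$, then $0<i-j<m$.
By Equation~(\ref{eqn!band}), $R_a$ and $S_b$ agree on a grid of size $c\times c'$, so they are
equal. Hence $R_a=S_{a+c'+1}=R_{a+1}$ for all $a$, and in particular $R_m=R_0$.
The definition of $X_{j+m}$ gives $R_m=R_0+u$. Therefore $u=0$.
\end{proof}

\section{Nondegeneracy implies the lower bound} \label{sec!lowerbound}

We return to the drawing and the notation of Section~\ref{sec!intersection}. We denote by
$\mathcal{X}$ the set of ordered pairs $(e,f)$ of independent edges with $\nu(e,f)=1$.
The following theorem is proved in Subsection~\ref{subs!proofofreduction}.

\begin{theorem} \label{thm!reduction}
Assume that the tournaments $J^1,\dots,J^n$ are $c$-nondegenerate. Then
\[
    |\mathcal{X}|\;\geq\;2\,cd\,c'd'-h\,cd\,(c+1)(d+1).
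\]
\end{theorem}

\subsection{The proof of Theorem~\ref{thm!reduction}} \label{subs!proofofreduction}

We set
\[
   U=P(c,d)\otimes P(c',d'),\qquad
   \mathcal{H}=P(c,d)\otimes\Hom_K\big(P(c+1,d+1),\,H_1(\Sigma;K)\big).
\]
Hence $\dim U=cd\,c'd'$ and $\dim\mathcal{H}=h\,cd\,(c+1)(d+1)$.

If $\psi\in P(c',d')$ and $g\in P(c+1,d+1)$, then $\psi g\in P(m-1,n-1)$, and we set
$\lambda_\psi(g)=\eta(\psi g)$. We define two linear maps
\[
   \theta:U\to\mathcal{H},\quad \theta(\varphi\otimes\psi)=\varphi\otimes\lambda_\psi,
   \qquad\quad
   \ev:U\to K^{\mathcal{X}},\quad \ev(F)(e,f)=F(e;f).
\]

We set $\rho=(x+x')(y+y')$. On $K^{\mathcal{X}}$ we consider the bilinear form
\[
   \langle\xi,\xi'\rangle_{\mathcal{X}}
   =\sum_{(e,f)\in\mathcal{X}}\omega_e\omega_f\,\rho(e;f)\,\xi(e,f)\,\xi'(f,e).
\]
It is nondegenerate, because $\mathcal{X}$ is closed under the exchange of $e$ and $f$, and
$\rho(e;f)\neq0$ exactly when $e$ and $f$ are independent. On $\mathcal{H}$ we consider the
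bilinear form
\[
   \langle\varphi\otimes\lambda,\varphi'\otimes\lambda'\rangle_{\mathcal{H}}
   =\sum_{a,b\in\{0,1\}}\lambda'(x^ay^b\varphi)\cdot\lambda(x^{1-a}y^{1-b}\varphi').
\]
Under the identification
\[
  \mathcal{H}=\big(P(c)\otimes P(c+1)^*\big)\otimes\big(P(d)\otimes P(d+1)^*\big)\otimes H_1(\Sigma;K),
\]
it is the tensor product of the forms $B_c$ and $B_d$ of Proposition~\ref{prop!bidiagonal} with
the intersection form. Hence it is nondegenerate.

\begin{proposition} \label{prop!isotropic}
For all $F,F'\in U$, we have
\[
    \langle\ev(F),\ev(F')\rangle_{\mathcal{X}}+\langle\theta(F),\theta(F')\rangle_{\mathcal{H}}=0 .
\]
\end{proposition}

\begin{proof}
We can assume that $F=\varphi\otimes\psi$ and $F'=\varphi'\otimes\psi'$. We set
\[
   \Phi=\rho\cdot F(x,y;x',y')\,F'(x',y';x,y)
       =\sum_{a,b\in\{0,1\}}(x^ay^b\varphi\psi')\otimes(x^{1-a}y^{1-b}\varphi'\psi).
\]
Its degree is at most $m-2$ in each of $x,x'$ and at most $n-2$ in each of $y,y'$. Hence
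Corollary~\ref{cor!identity} applies. Because of the factor $\rho$, only the independent pairs
contribute to the sum in that corollary, which is therefore equal to
$\langle\ev(F),\ev(F')\rangle_{\mathcal{X}}$. By the second expression for $\Phi$, we have
$\beta(\Phi)=\langle\theta(F),\theta(F')\rangle_{\mathcal{H}}$.
\end{proof}

\begin{proposition} \label{prop!vanishing}
Assume that $J^1,\dots,J^n$ are $c$-nondegenerate, and that $F\in U$ satisfies $\ev(F)=0$ and
$\theta(F)=0$. Then $F$ is divisible by $y+y'$.
\end{proposition}

\begin{proof}
We write $F=\sum_r\varphi_r\otimes\psi_r$, where the $\varphi_r$ form a basis of $P(c,d)$.
Since $\theta(F)=0$, we have $\lambda_{\psi_r}=0$ for all $r$. Assume
$g_1\in P(c'+1,d'+1)$ and $g_2\in P(c+1,d+1)$. Then
\[
   \beta\big(F\cdot(g_1\otimes g_2)\big)=\sum_r\eta(\varphi_rg_1)\cdot\lambda_{\psi_r}(g_2)=0 .
\]
By Corollary~\ref{cor!identity}, for all $G\in P(c'+1,d'+1)\otimes P(c+1,d+1)$ we have
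\begin{equation} \label{eqn!test}
    \sum_{e,f}I(e,f)\,\omega_e\omega_f\,F(e;f)\,G(e;f)=0 .
\end{equation}

We fix $k$, and we divide the set $\{1,\dots,n\}\setminus\{k\}$ into two parts $A$ and $B$, with
$|A|=d'$ and $|B|=d$. For $g\in P(c',c)$, we apply Equation~(\ref{eqn!test}) to
\[
    G=(x+x')\,g(x,x')\prod_{l\in A}(y+t_l)\prod_{l\in B}(y'+t_l).
\]
If $e$ and $f$ are independent, then $I(e,f)F(e;f)=0$, because $\ev(F)=0$. If $e$ and $f$ both
contain a vertex $a_i$, or both contain a vertex $b_l$ with $l\neq k$, then $G(e;f)=0$.
The remaining pairs are $e=(i,k)$ and $f=(j,k)$ with $i\neq j$. Setting
$u_k(x,x')=F(x,t_k;x',t_k)\in P(c,c')$, we get
\[
    w_k\,L_{J^k}\big((x+x')\,u_k\,g\big)=0 .
\]
Hence $u_k\in\mathcal{N}(J^k)$, so $u_k=0$.

The polynomial $F(x,y;x',y)$ has degree at most $d+d'-2=n-3$ in $y$, and we have shown that it
vanishes for $y=t_1,\dots,t_n$. Therefore it is zero.
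\end{proof}

\begin{proposition} \label{prop!division}
Assume $F\in U$ satisfies $\theta(F)=0$, and $F=(y+y')F_1$ for a polynomial $F_1$. Then
$F_1\in U$ and $\theta(F_1)=0$.
\end{proposition}

\begin{proof}
We have $F_1\in P(c,d-1)\otimes P(c',d'-1)\subset U$. We write
\[
    F_1=\sum_{a,b}x^ay^b\otimes\psi_{a,b},\qquad \psi_{a,b}\in P(c',d'-1),
\]
where $b$ runs over all integers and $\psi_{a,b}=0$ unless $0\leq b\leq d-2$. Then
\[
    F=\sum_{a,b}x^ay^b\otimes(\psi_{a,b-1}+y\,\psi_{a,b}).
\]
We fix $a$, and an integer $p$ with $0\leq p\leq c$. For $0\leq r\leq d+1$ the polynomial
$x^py^r\psi_{a,b}$ belongs to $P(m-1,n-1)$, so we can set
\[
     \mu(b,r)=\eta(x^py^r\psi_{a,b}).
\]
The assumption $\theta(F)=0$ gives $\mu(b-1,r)=\mu(b,r+1)$, for all $b$ and all $0\leq r\leq d$.
Hence, for every integer $b$,
\[
    \mu(b,0)=\mu(b+1,1)=\dots=\mu(b+d+1,d+1).
\]
At least one of the $d+2$ integers $b,\dots,b+d+1$ lies outside the interval $[0,d-2]$, so all these
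terms are zero. Therefore $\mu$ vanishes identically. Since $a$ and $p$ were arbitrary,
$\theta(F_1)=0$.
\end{proof}

We now finish the proof of Theorem~\ref{thm!reduction}. We claim that the map
\[
     (\ev,\theta):U\to K^{\mathcal{X}}\oplus\mathcal{H}
\]
is injective. Assume that $F$ is a nonzero element of its kernel of smallest total degree.
By Propositions~\ref{prop!vanishing} and~\ref{prop!division}, $F=(y+y')F_1$ with $F_1\in U$ and
$\theta(F_1)=0$. The polynomial $y+y'$ is nonzero at every pair of independent edges, so
$\ev(F_1)=0$. This contradicts the choice of $F$, and proves the claim.

The orthogonal sum of our two forms is a nondegenerate bilinear form on
$K^{\mathcal{X}}\oplus\mathcal{H}$. By Proposition~\ref{prop!isotropic}, the image of $U$ is contained
in its orthogonal complement. Consequently,
\[
     2\dim U\leq|\mathcal{X}|+\dim\mathcal{H},
\]
which is the inequality of Theorem~\ref{thm!reduction}.

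\subsection{The proof of Theorem~\ref{thm!main}} \label{subs!proofofmain}

For Part i), we take a drawing with $\Cr_\Sigma(K_{m,n})$ crossings. By
Remarks~\ref{rem!gooddrawings} and~\ref{rem!localtournaments}, the tournaments $J^k$ are
transitive. By Proposition~\ref{prop!transitive}, they are $c$-nondegenerate. The drawing has at least
$|\mathcal{X}|/2$ crossings, so Theorem~\ref{thm!reduction} gives Inequality~(\ref{eqn!main}).

For Part ii), we take a drawing with $|\mathcal{X}|/2=\iocr_\Sigma(K_{m,n})$. By
Corollaries~\ref{cor!divisible} and~\ref{cor!middle}, the tournaments $J^k$ are
$c$-nondegenerate, and Theorem~\ref{thm!reduction} applies again.

\section{The crossing number of $K_{4,n}$} \label{sec!k4n}

In this section we prove Theorem~\ref{thm!k4n}. We set $r=h+2$, $q=\lfloor n/r\rfloor$ and
\[
      Z=q\big(2n-r(q+1)\big).
\]
The upper bound comes from the usual duplication of the vertices of an embedded graph, as in
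\cite{H1,H2,RS}.

\begin{proposition} \label{prop!construction}
We have $\Cr_\Sigma(K_{4,n})\leq Z$.
\end{proposition}

\begin{proof}
By the theorems of Ringel \cite{R1,R2}, for $a,b\geq3$ the graph $K_{a,b}$ has orientable genus
$\lceil(a-2)(b-2)/4\rceil$ and nonorientable genus $\lceil(a-2)(b-2)/2\rceil$.
Moreover, $K_{4,2}$ is planar. Hence $K_{4,r}$ embeds in $\Sigma$.

For $1\leq k\leq r$, we thicken the four edges at $b_k$ to a closed disc that has
$a_1,\dots,a_4$ on its boundary. We do this so that two different discs meet only in these four
points. We write $n=n_1+\dots+n_r$ with $n_k\in\{q,q+1\}$.

We identify the $k$-th disc with the square $[-1,1]^2$, so that $a_1,\dots,a_4$ are its corners.
We replace $b_k$ by $n_k$ general interior points of the horizontal axis, and join each of them to
the corners by segments. Each pair of these points produces one crossing above the axis and
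one below it. We get a drawing of $K_{4,n}$ with
\[
    \sum_{k=1}^r n_k(n_k-1)=rq(q-1)+2q(n-rq)=Z
\]
crossings.
\end{proof}

\subsection{The proof of Theorem~\ref{thm!k4n}}

By Proposition~\ref{prop!construction}, it remains to show that $\iocr_\Sigma(K_{4,n})\geq Z$.
If $q=0$ or $n\leq2$, then $Z=0$. Otherwise $1\leq q\leq n-2$, and Part ii) of
Theorem~\ref{thm!main}, with $m=4$, $c=1$ and $d=q$, gives
\[
    \iocr_\Sigma(K_{4,n})\;\geq\;q\big(2(n-1-q)-h(q+1)\big)=Z .
\]

\begin{example}
Assume $\Sigma$ is the projective plane and $n=6$. Then $c=1$ and $d=2$, and both $U$ and
$\mathcal{H}$ have dimension $12$. Hence every drawing of $K_{4,6}$ has at least $12-12/2=6$
crossings, in agreement with \cite{H1}. Restricting to the kernel of $\theta$, without using the form
on $\mathcal{H}$, would only give the bound $12-12=0$.
\end{example}

\begin{remark}
For $m=3$, $c=1$ and $d=\lfloor n/(2h+2)\rfloor$, the right hand side of
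Inequality~(\ref{eqn!main}) is $d(n-(h+1)(d+1))$. This is the value of $\Cr_\Sigma(K_{3,n})$ found
in \cite{RS}. Hence it is also the value of $\iocr_\Sigma(K_{3,n})$.
\end{remark}

\section{Large graphs in a fixed surface} \label{sec!asymptotic}

For $h\geq0$, we set
\[
    \kappa_h=\max_{0\leq\tau\leq1}\big(4\tau^2(1-\tau)^2-2h\tau^4\big).
\]
For $h=1$ the maximum is attained at $\tau=(3-\sqrt5)/2$, and for $h=2$ it is attained at
$\tau=1/3$. This gives
\[
    \kappa_1=5\sqrt5-11=0.1803\ldots,\qquad \kappa_2=\frac{4}{27}.
\]

\begin{theorem} \label{thm!asymptotic}
Assume $\Sigma$ has Euler genus $h$. As $m$, $n$ and $N$ tend to infinity, we have
\[
   \Cr_\Sigma(K_{m,n})\geq\big(\kappa_h-o(1)\big)\binom m2\binom n2,\qquad
   \Cr_\Sigma(K_N)\geq\Big(\frac32\,\kappa_h-o(1)\Big)\binom N4 .
\]
The same inequalities hold for $\iocr_\Sigma$, with $1/(2h+4)$ in place of $\kappa_h$.
\end{theorem}

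\begin{proof}
The maximum that defines $\kappa_h$ is attained at some $\tau$ with $0<\tau<1$. Part i) of
Theorem~\ref{thm!main}, with $c=\lfloor\tau m\rfloor$ and $d=\lfloor\tau n\rfloor$, gives the first
inequality. Part ii), with $c=\lfloor(m-1)/2\rfloor$ and $d=\lfloor n/(h+2)\rfloor$, gives
\[
    \iocr_\Sigma(K_{m,n})\geq\Big(\frac{1}{8(h+2)}-o(1)\Big)m^2n^2 ,
\]
which is the corresponding statement for $\iocr_\Sigma$.

We now take a drawing of $K_N$ with $\Cr_\Sigma(K_N)$ crossings. By Remark~\ref{rem!gooddrawings},
only independent edges cross. We divide the vertices at random into two parts, of sizes
$m=\lfloor N/2\rfloor$ and $n=\lceil N/2\rceil$. The probability that two given independent edges both
join the two parts is
\[
    \frac{4\,m(m-1)\,n(n-1)}{N(N-1)(N-2)(N-3)}=\frac23\binom m2\binom n2\Big/\binom N4 .
\]
Hence $\Cr_\Sigma(K_{m,n})$ is at most the product of this number with $\Cr_\Sigma(K_N)$, and the second
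inequality follows from the first. The same count applies to the pairs of independent edges that cross
an odd number of times.
\end{proof}

\begin{remark}
For $\iocr_\Sigma(K_N)$ the coefficient of $\binom N4$ is at least $1/4$ in the projective plane, and at
least $3/16$ in the torus and the Klein bottle. These numbers exceed the earlier lower bounds for
$\Cr_\Sigma(K_N)$ quoted in the introduction.
\end{remark}

\section{A general proposition related to bilinear forms} \label{sec!bilinear}

Here we prove the fact from linear algebra that was used in
Subsection~\ref{subs!proofofreduction}.

\begin{proposition} \label{prop!bidiagonal}
Assume $a\geq1$. The bilinear form $B_a$ on $P(a)\otimes P(a+1)^*$ defined by
\[
    B_a(\varphi\otimes\lambda,\varphi'\otimes\lambda')
      =\lambda'(\varphi)\,\lambda(x\varphi')+\lambda'(x\varphi)\,\lambda(\varphi')
\]
is nondegenerate.
\end{proposition}

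\begin{proof}
The form is symmetric. We denote by $\lambda_0,\dots,\lambda_a$ the basis dual to $1,x,\dots,x^a$, and we
set $E_{i,j}=x^i\otimes\lambda_j$, for $0\leq i<a$ and $0\leq j\leq a$. The value
$B_a(E_{i,j},E_{i',j'})$ is $1$ if $(i',j')$ is equal to $(j-1,i)$ or to $(j,i+1)$, and it is $0$
otherwise.

For $1-a\leq\delta\leq a$, we denote by $V_\delta$ the span of the $E_{i,j}$ with $j-i=\delta$. Then $V_\delta$ is
orthogonal to $V_{\delta'}$ unless $\delta+\delta'=1$. Assume $1\leq\delta\leq a$. The space $V_\delta$ has the basis
$E_{i,i+\delta}$ and the space $V_{1-\delta}$ has the basis $E_{l+\delta-1,l}$, where $0\leq i,l\leq a-\delta$.
The value of $B_a$ on these two elements is $1$ if $l=i$ or $l=i+1$, and it is $0$ otherwise. This matrix is
triangular with ones on the diagonal. Hence $B_a$ pairs $V_\delta$ perfectly with $V_{1-\delta}$, and is
therefore nondegenerate.
\end{proof}

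\section{A question about tournaments}

\begin{question} \label{q!tournaments}
Assume $1\leq c\leq m-2$. Is every tournament $c$-nondegenerate?
\end{question}

By Theorem~\ref{thm!reduction}, a positive answer would remove the restriction on $c$ from Part ii) of
Theorem~\ref{thm!main}. Theorem~\ref{thm!asymptotic} would then hold for $\iocr_\Sigma$ with the
constant $\kappa_h$.

\begin{remark}
Exchanging $x$ and $x'$ shows that $J$ is $c$-nondegenerate if and only if its transpose is
$(m-1-c)$-nondegenerate. Hence Corollaries~\ref{cor!divisible} and~\ref{cor!middle} answer
Question~\ref{q!tournaments} positively for all $m\leq6$. The first case that they do not cover is
$m=7$, $c=2$.
\end{remark}

\end{document}
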